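# The limit cycles of the substrate-depletion oscillator with a steep switch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Near its nonsmooth limit, the substrate-depletion oscillator has at most three periodic orbits, for all production and degradation rates, and this bound is attained. At most one periodic orbit is stable. It is a relaxation oscillation, and its region of existence is bounded by a single smooth arc of nondegenerate folds of cycles, which we locate by a variational formula. When the substrate is not degraded, we obtain the exact number of cycles for every production rate. The results cover algebraic and exponential switches, including the Hill and Goldbeter–Koshland functions.

## 1. Introduction and results

We study
$$\dot x=a(x)y-x,\qquad \dot y=\eta-(\mu+a(x))y,\qquad a(x)=\alpha+\beta\,\phi\big(\ell(x)/\varepsilon\big)\tag{1}$$
in the quadrant $x,y>0$. Here $\alpha,\beta,\eta>0$, $\mu\ge0$, $\phi$ is a sigmoid and $\varepsilon>0$ is small. Put
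$$a_-=\alpha,\qquad a_+=\alpha+\beta,\qquad \Delta=1/a_--1/a_+,\qquad p_\pm=(1,1/a_\pm).$$
Let $L_\pm$ be the linear system $\dot x=a_\pm y-x$, $\dot y=1-a_\pm y$, which has a stable node at $p_\pm$. The singular cycle $\Gamma_0$ is the union of the forward $L_+$-orbit of $p_-$ and the forward $L_-$-orbit of $p_+$.

### 1.1 Previous results

Kristiansen and Szmolyan [1] take $\ell(x)=x-1$ and $\alpha<1<\alpha+\beta$. They assume that both tails of $\phi$ are $|z|^{-k}$ times a smooth positive function of $1/|z|$, for one integer $k$. Fix $\eta_1,\mu_1$ and set $\eta=1+\varepsilon^{k/(k+1)}\eta_1$ and $\mu=\varepsilon^{k/(k+1)}\mu_1$. They find heteroclinic bifurcation values $\eta^L_{\rm Het,0}<0<\eta^R_{\rm Het,0}$ such that, for small $\varepsilon$, there is an attracting cycle near $\Gamma_0$ if
$$\mu_1/a_-+\eta^L_{\rm Het,0}<\eta_1<\mu_1/a_++\eta^R_{\rm Het,0}.$$
There is no cycle near $\Gamma_0$ if either inequality is strictly reversed.

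Their computations show folds of cycles and three coexisting cycles. They leave the global bifurcation diagram open, as well as the order of the Hopf and heteroclinic values. Their hypotheses exclude the Hill function and $\tanh$.

Jelbart, Kristiansen and Wechselberger [2] later analysed the local unfoldings of boundary equilibria. They also proved the explosive growth of cycles at a single generic boundary node, again for algebraic tails. Exponential nonlinearities were treated for two different oscillators in [3]. Global bounds on the number of cycles are known for Selkov models [4, 5], whose rate functions do not saturate. I know of no earlier bound of this kind for (1).

### 1.2 Hypotheses

Let $\ell:(0,\infty)\to\mathbb R$ be smooth, with $\ell'>0$, $\ell(1)=0$ and $\ell'(1)=1$. Assume that $x\ell'/\ell$ is bounded as $x\to0,\infty$.

Let $\phi:\mathbb R\to(0,1)$ be smooth and onto, with $\phi'>0$. Define the tails $\psi_+(z)=1-\phi(z)$ and $\psi_-(z)=\phi(-z)$, and put $m_\pm=-\psi_\pm/\psi_\pm'$. We assume a condition of von Mises type:
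$$m_\pm'(z)\to\gamma_\pm\in[0,\infty),\qquad m_\pm(z)m_\pm''(z)\to0\qquad(z\to\infty).\tag{T}$$
The tails in [1] satisfy (T) with $\gamma_\pm=1/k$. Logistic, $\tanh$ and Gaussian tails satisfy it with $\gamma_\pm=0$. The two tails may be of different types, and $\alpha,\beta>0$ are arbitrary.

The Hill function $x^n/(1+x^n)$ is the case of logistic $\phi$, with $\ell=\log x$ and $\varepsilon=1/n$.

The proofs are unchanged if $\alpha,\beta$ depend on $\varepsilon$ and have positive limits, which are then used in $\Gamma_0$ and in $\Theta_\pm$ below. This covers the Goldbeter–Koshland function $G$, defined by $x=G(1-G+\varepsilon)/((1-G)(G+\varepsilon))$. Indeed,
$$G=\tfrac12+\sqrt{1+2\varepsilon}\,\Big(\phi\big(\sqrt{1+2\varepsilon}\,\ell(x)/\varepsilon\big)-\tfrac12\Big),\qquad \ell=2\,\frac{x-1}{x+1},\qquad \phi(z)=\frac{2}{2-z+\sqrt{z^2+4}}.$$

### 1.3 New results

A *cycle* is a nonconstant periodic orbit. We call it *attracting*, *repelling* or *principal* if its multiplier is $<1$, $>1$ or $\le1$, respectively. It is *double* if its return map has $P'=1$ and $P''\ne0$.

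**Theorem 1 (number of cycles).** There is $\varepsilon_0>0$ such that the following hold for all $\varepsilon<\varepsilon_0$, all $\eta>0$ and all $\mu\ge0$.

(a) There is at most one principal cycle. It is attracting or double, and it surrounds all equilibria and all other cycles. Its Hausdorff distance to $\Gamma_0$ tends to $0$ with $\varepsilon$, uniformly in $(\eta,\mu)$.

(b) The number of repelling cycles is at most the number of hyperbolic sinks, which is at most two.

Thus there are at most three cycles. For each $\varepsilon<\varepsilon_0$, three occur for some $(\eta,\mu)$.

For $0\le\mu\le1$, the equation $xa'/a=1+\mu+a$ has exactly two solutions $x_-<1<x_+$ (Lemma 1). Define
$$\delta_\pm=\frac{|a_\pm-a(x_\pm)|}{a'(x_\pm)},\qquad H_\pm(\mu)=x_\pm+\frac{\mu x_\pm}{a(x_\pm)},\qquad \theta_\pm=\pm\frac{\eta-H_\pm(\mu)}{\delta_\pm}.$$
For small $\mu$, the $H_\pm$ are the Hopf values of $\eta$.

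On $I_\gamma=\{\xi:1+\gamma\xi>0\}$, let $k_\gamma(\xi)=1-(1+\gamma\xi)^{-1-1/\gamma}$, with $k_0(\xi)=1-e^{-\xi}$. Set
$$\Theta(\gamma,\tau)=\sup_U\ \inf_{\xi\in I_\gamma}\big(\xi+UU'-\tau k_\gamma U\big),\qquad \Theta_\pm=\Theta\Big(\gamma_\pm,\frac{1+a_\pm}{\sqrt{a_\pm}}\Big).\tag{2}$$
The supremum is over *admissible* $U$: positive $C^1$ functions on $I_\gamma$ with $U\le\xi+O(1)$ as $\xi\to+\infty$.

**Theorem 2 (thresholds).** We have $0<\Theta_\pm\le1+a_\pm$. For every $\rho>0$ and all sufficiently small $\varepsilon$, the following hold for all $\eta>0$ and $\mu\in[0,1]$.

(a) If $\theta_+\ge\Theta_++\rho$ or $\theta_-\ge\Theta_-+\rho$, there is no principal cycle.

(b) If $\theta_+\le\Theta_+-\rho$ and $\theta_-\le\Theta_--\rho$, there is one attracting cycle, one repelling cycle for each sign with $\theta_\pm>0$, and no other cycle.

**Theorem 3 (the fold curve).** Let $y_*=\frac12(1/a_-+1/a_+)$, and let $\varepsilon$ be small. There are numbers $\eta_-<H_-(0)<H_+(0)<\eta_+$ and a smooth function $\mu^*:[\eta_-,\eta_+]\to[0,\infty)$, vanishing exactly at the endpoints, with the following properties.

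(a) A principal cycle exists if and only if $s=\eta-y_*\mu$ lies in $[\eta_-,\eta_+]$ and $\mu\le\mu^*(s)$. It is attracting for $\mu<\mu^*(s)$. At $\mu=\mu^*(s)$ it undergoes a nondegenerate saddle-node bifurcation.

(b) For $\mu=0$, the complete list of cycles is:

| $\eta$ | cycles |
|---|---|
| $[H_-,H_+]$ | one, attracting |
| $(\eta_-,H_-)\cup(H_+,\eta_+)$ | two: inner repelling, outer attracting |
| $\eta_-$ or $\eta_+$ | one, double |
| otherwise | none |

**Algebraic tails.** In the setting of [1], write $\psi_\pm\sim c_\pm z^{-k}$. As $\varepsilon,\mu\to0$,
$$|x_\pm-1|\sim k\delta_\pm\sim d_\pm\varepsilon^{k/(k+1)},\qquad d_\pm=\Big(\frac{\beta kc_\pm}{a_\pm(1+a_\pm)}\Big)^{1/(k+1)}.$$
Comparing Theorems 1 and 2 with the theorem of [1] gives
$$\eta^R_{\rm Het,0}=(1+\Theta_+/k)\,d_+,\qquad \eta^L_{\rm Het,0}=-(1+\Theta_-/k)\,d_-.$$
The corresponding Hopf values are $\pm d_\pm$. Hence $\Theta_\pm>0$ proves the orderings $\eta^L_{\rm Het}<\eta^L_H$ and $\eta^R_H<\eta^R_{\rm Het}$ that were observed numerically in [1].

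**Hill function.** Here $n\delta_\pm\to1$, and $xa'=\beta nx^n/(1+x^n)^2$. The two thresholds of Theorem 2 become
$$\eta=1+\frac{\mu}{a_\pm}\pm\frac1n\Big(\log\frac{\beta n}{a_\pm(1+a_\pm)}+\Theta_\pm+o(1)\Big).$$
The supremum of the $\mu$ that allow an attracting cycle is asymptotic to $2\log n/(n\Delta)$.

**Method.** We use an exact Liénard form, as has been done for Selkov models [4]. Hastings and McLeod [6] similarly replaced blow-up by classical arguments for another oscillator. The comparison in §4 is in the tradition of Filippov and Coppel [7]. The monotonicity of divergence integrals in §5 adapts ideas of Rychkov and Zhang; see [8]. Formula (2) is modelled on the Hadeler–Rothe formula for wave speeds [9]. The versions needed here are proved below.

## 2. Preliminaries

### 2.1 The Liénard form

Put $h=x/a$, $q=xa'/a$, $u=\int_1^x dx/a$ and $v=y-h$. Since $h_u=1-q$, system (1) becomes
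$$\dot u=v,\qquad \dot v=-fv-g,\qquad f=1+\mu+a-q,\qquad g=x+\mu h-\eta.\tag{3}$$
Moreover,
$$g_u=a+\mu(1-q)=\mu f+\kappa,\qquad \kappa=(1-\mu)a-\mu^2.\tag{4}$$

A cycle has multiplier $e^{-I}$, where $I=\oint f\,dt$. The *energy* $v^2/2+\int g\,du$ has time derivative $-fv^2$, so $\oint fv^2dt=0$. A cycle meets a transversal at most once. It therefore consists of two graphs over its *range* $[u_1,u_2]$, and $g(u_1)<0<g(u_2)$.

If $\mu\ge1$, the system is cooperative in the variables $(x,x+y)$. Its variational equation preserves the closed positive and negative quadrants, so $x$ is monotone after any time at which $\dot x=0$. Hence there are no cycles. From now on $\mu\in[0,1]$.

Throughout, $\varepsilon$ is small, and $c,C$ are positive constants independent of $\varepsilon,\eta,\mu$. Unless stated otherwise, $x$ lies in a fixed compact subinterval of $(0,\infty)$. Section 2.3 shows that this suffices.

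### 2.2 The switch

On side $\pm$, put $r=\pm(x-1)$, $b=|a_\pm-a|$ and $M=b/a'$.

**Lemma 1.** There are $Z,r_0>0$ such that on $J_\pm=\{Z\varepsilon\le r\le r_0\}$,
$$f_r>0,\qquad f_{rr}<0,\qquad(\pm g)_{rr}\ge0.$$
Also $(\kappa/f)_r<0$ at the points of $J_\pm$ where $f>0$ and $\kappa\ge\alpha/2$. Between $J_-$ and $J_+$ we have $f<0$. For all $x>0$ with $|x-1|\ge r_0$, we have $f\ge1$ and $g_u\ge\alpha$. In particular, $f$ has exactly two zeros $x_\pm\in J_\pm$.

*Proof.* Call $r\to0$, $r/\varepsilon\to\infty$ the *tail limit*. We have $M=\varepsilon m(\pm\ell/\varepsilon)/\ell'$. In the tail limit, (T) gives
$$b\to0,\qquad M/r\to\gamma,\qquad M_r\to\gamma,\qquad MM_{rr}\to0.$$
Since $b_r=-b/M$,
$$(a')_r=-\frac{b(1+M_r)}{M^2},\qquad (a')_{rr}=\frac{b\,[(1+M_r)(1+2M_r)-MM_{rr}]}{M^3}.$$
The first two derivatives of $x/a$ are $o(M^{-1})$ and $o(M^{-2})$. Therefore
$$q\sim\frac b{a_\pm M},\qquad f_r\sim-q_r\sim\frac{(1+\gamma)b}{a_\pm M^2},\qquad f_{rr}\sim-\frac{(1+\gamma)(1+2\gamma)b}{a_\pm M^3}.\tag{5}$$
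Also $(\pm g)_{rr}=\mu\,((1-q)/a)_r=\mu(1+o(1))f_r/a_\pm$ and $\kappa_r=o(f_r)$, while $f\le2+a_+$. This proves the claims on $J_\pm$ for large $Z$ and small $r_0$.

Between the two intervals, $q\ge c/\varepsilon$, so $f<0$.

By (T), $m\le Cz$ for large $z$, and $-\psi'$ and $\psi''$ are eventually positive and decreasing. Thus, for large $z\le z'$,
$$\psi(z')\le(z/z')^c\,\psi(z),\qquad z|\psi'(z)|+z^2\psi''(z)\le C\psi(z/4).\tag{6}$$
Finally, $q\le C|x\ell'/\ell|\,|z\phi'(z)|$ with $z=\ell/\varepsilon$. So $q\to0$ uniformly outside any neighbourhood of $x=1$, which gives the remaining claims. ∎

Call $x_-<x<x_+$ the *strip*, and put $\omega=x_+-x_-$.

When working on side $\pm$ we use **side coordinates**. We replace $u,v,g$ by $\pm(u-u(x_\pm)),\pm v,\pm g$, write $A=a_\pm$, and drop the other subscripts. The differential equations in (3) and the identity (4) keep their form. The *outer region* is $u\ge0$, the strip lies in $u<0$, and $g(0)=-\delta\theta$. Put $F(u)=\int_0^uf\,du$. Then $F\ge0$ on the outer region and on the strip.

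**Lemma 2.**

(a) $\delta\le C\omega\le C\varepsilon^c$, and $f_r\asymp1/\delta$ at $u=0$.

(b) In the outer region, $b\le C\delta$, $\int q\,du\le C\delta$ and $f\le C\min(1,\varepsilon^{-2}u)$. For $r\ge r_0$, we have $|f_u|+|\kappa_u|=o(\delta)$.

(c) There is a constant $c_1>0$ such that $F\ge4c_1$ at $r=Z\varepsilon$. At the far end of the strip, $F=\Delta+o(1)$.

(d) Let $\xi=Au/\delta$. As $\varepsilon,\mu\to0$, locally uniformly on $I_\gamma$,
$$f\to(1+A)k_\gamma(\xi),\qquad (g-g(0))/\delta\to\xi.$$

*Proof.* We have $q\to0$ away from $x=1$, and $q\to\infty$ for bounded $r/\varepsilon$. Hence $x_\pm$ lies in the tail limit. At $x_\pm$ we have $q\asymp1$, so (5) gives $b\asymp M=\delta=O(r)$ and $f_r\asymp1/\delta$.

At $z_\pm=|\ell(x_\pm)|/\varepsilon$ we have $|\psi'|\asymp\varepsilon$. By (6), $z_\pm^{1+c}\le C/\varepsilon$. This proves (a).

The first bounds in (b) follow from the monotonicity of $b$, from $q\,|du|=xa^{-2}|da|$, and from the boundedness of $\phi'$ and $\phi''$. For $r\ge r_0$, (6) gives
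$$a'+|a''|\le C\psi(c/\varepsilon)=o(\psi(z_\pm))=o(\delta).$$

On subintervals of the strip, $\int|f|\,du=\int xa^{-2}\,da+O(\omega)$. This gives (c).

For (d), let $\xi$ range over a compact subset of $I_\gamma$. The points $r=|x_\pm-1|+\delta\xi$ are in the tail limit, because $\delta/|x_\pm-1|\to\gamma$. At these points $M/\delta\to1+\gamma\xi$. Integrating $b_r=-b/M$ and using (5) gives $q/q(x_\pm)\to1-k_\gamma(\xi)$. Also $q(x_\pm)\to1+A$ and $Au/\delta\to\xi$. This proves the claim for $f$, and the claim for $g$ follows from (4). ∎

Since $dx_\pm/d\mu=-1/f_x=O(\delta_\pm)$, we also have
$$H_\pm(0)=x_\pm|_{\mu=0},\qquad dH_\pm/d\mu=1/a_\pm+o(1).\tag{7}$$

### 2.3 A priori bounds

The rectangle
$$\mathcal B=\Big\{\frac{a_-\eta}{\mu+a_+}\le x\le\frac{a_+\eta}{\mu+a_-},\quad \frac{\eta}{\mu+a_+}\le y\le\frac{\eta}{\mu+a_-}\Big\}$$
is positively invariant. It contains every cycle, as one sees at the extrema of $y$ and $x$. Since $\oint fv^2dt=0$, every cycle crosses $x=x_+$ or $x=x_-$. So cycles exist only if $c\le\eta\le C$, and they all lie in a fixed compact subset of the quadrant.

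Call a cycle *large* if it crosses both lines, and *one-sided* otherwise.

In side coordinates, the positively invariant inequality $\pm(y-\eta/(\mu+A))\ge0$ reads
$$-v\le\frac{g+bh}{\mu+A}.\tag{8}$$
A cycle that crosses $x=x_\pm$ has a point with $u=0$ and $v<0$. Hence
$$\theta_\pm<\frac{bh}{\delta}\Big|_{x_\pm}=q(x_\pm)=1+\mu+a(x_\pm).\tag{9}$$

Call the parameters **critical** if $\mu+|\eta-1|\le K_0\omega$, where $K_0$ is any fixed constant. For critical parameters,
$$|g|\le C\omega\ \text{ on the strip},\qquad \kappa\ge\alpha/2,\qquad c\le g_u\le C\ \text{ on the outer regions}.\tag{10}$$

If $\theta_+$ and $\theta_-$ are bounded above by a constant, the parameters are critical. Indeed, then $H_--C\omega\le\eta\le H_++C\omega$, while $H_+-H_-=\omega-(\Delta+o(1))\mu$. In particular, by (9), large cycles occur only for critical parameters.

**Lemma 3.** Suppose a one-sided cycle has range $[u_1,u_2]$ in the coordinates of its side, and this range is not contained in $J$. Then $F(u_1)\ge c$ and the parameters are critical.

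*Proof.* If $u_1\notin J$, then $F(u_1)\ge c$ by Lemma 2(c).

Suppose $u_2\notin J$. By (4), (9) and Lemma 2(b), $g\ge\alpha u-C\delta$ for $u\ge0$. The speed $v_0$ at which the cycle enters the outer region therefore satisfies $v_0^2/2\ge\int_0^{u_2}g\,du\ge c$. Integrating along the upper graph in the strip gives $v_0^2/2\le CF(u_1)+C\omega$. So again $F(u_1)\ge c$.

By (4), $0>g(u_1)=g(0)+\mu F(u_1)+O(\omega)$. By (9), $g(0)\ge-C\omega$. Thus $\mu$ and $g(0)$ are $O(\omega)$, and so is $\eta-1$. ∎

## 3. Orbit segments for critical parameters

In this section the parameters are critical. We use side coordinates and write $V=-v$.

**Lemma 4.** Start at $(R,0)$ with $R>0$ and $g(R)>0$. Follow the orbit while $V>0$ and $u\ge0$. Then
$$V\le\min\Big(g,\frac g{\mu+A}\Big)+C\delta,\qquad V\ge cg\quad\text{for }t\ge1.\tag{11}$$
Moreover, each arc of a cycle in an outer region satisfies $\int f\,dt\le C\log(1/\varepsilon)$.

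*Proof.* Inequality (8) holds initially, and hence throughout. Also, by (3) and (4),
$$\tfrac d{dt}(V-g)=-(V-g)+(1-\mu)qV.$$
Thus $V-g\le\int q\,du\le C\delta$. These two facts give the upper bound.

Next, $\dot V\ge g-CV$, and $g$ decreases in time. So $V(t)\ge g(t)(1-e^{-Ct})/C$, which gives the lower bound.

On an outer arc of a cycle the energy decreases. At each $u$, the outgoing speed is therefore at least the returning speed, and it suffices to estimate the returning half. This half reaches $u=0$, so
$$0\le \tfrac12V^2+\int_0^ug\,du\le\tfrac12V^2+u\,g(u)-cu^2,$$
where we used $g_u\ge c$. With $g\le CV$, this gives $V\ge cu$ for $t\ge1$. Hence
$$\int f\,dt\le C+C\int_0^C\min(1,\varepsilon^{-2}u)\,\frac{du}u\le C\log(1/\varepsilon).\qquad∎$$

**Lemma 5.** For every sufficiently large constant $K$, the following holds. If an orbit in the strip has $V\ge K\omega$ at some moment, it continues to the far end of the strip. On the way, $V-F$ changes by $O(\omega)$.

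*Proof.* Along the motion $F$ increases, and $d(V^2/2)=V\,dF+g\,|du|$. By (10), $\int|g|\,|du|\le C\omega^2$. So $V$ stays above $K\omega/2$. Then $d(V-F)=g\,|du|/V$ integrates to $O(\omega)$. ∎

**Linear approximation.** In the outer region, the field (1) is $O(\omega)$-close to $L_\pm$, which is exponentially stable. By variation of constants, an orbit stays $O(\omega)$-close to the $L_\pm$-solution with the same initial point for as long as it remains in the outer region. The $L_\pm$-solution from $(1,1/A\pm s)$, $s>0$, is
$$x=1\pm As\int_0^te^{-(t-t')}e^{-At'}dt',\qquad y=1/A\pm se^{-At}.\tag{12}$$
It stays on side $\pm$, has exactly one turning point, and tends to $p_\pm$.

## 4. One-sided cycles are repelling

Where $f\ne0$, we can use $z=F(u)$ as a coordinate. Then
$$\frac{dv}{dz}=-1-\frac{\lambda(z)}v,\qquad \lambda=\frac gf,\qquad |f|\,dt=\Big|\frac{dz}v\Big|.$$
Let $v_1,v_2$ be solutions of the same sign, with coefficients $\lambda_1,\lambda_2$. Then $D=(v_2^2-v_1^2)/2$ satisfies
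$$D_z+\frac2{v_1+v_2}\,D=\lambda_1-\lambda_2.\tag{13}$$
The coefficients are integrable up to the ends of the arcs, since $\int|f|\,dt$ and $\int|g|\,du$ are finite. So $D$, multiplied by a positive integrating factor, increases or decreases according to the sign of $\lambda_1-\lambda_2$.

**Proposition 6.** Every one-sided cycle has $I<0$.

*Proof.* Let the range be $[u_1,u_2]$, with $u_1<0<u_2$.

First suppose the range is not contained in $J$. By Lemma 3, the parameters are critical and $F(u_1)\ge c$. The lower graph ends with $V=0$ at $u_1$, so Lemma 5 forces $V<K\omega$ on $[u_1,0]$. The strip contributes at least $c/(K\omega)$ to $-I$. The outer arc contributes at most $C\log(1/\varepsilon)$ to $I$. Since $\omega\le C\varepsilon^c$, we get $I<0$.

Now suppose the range lies in $J$. By Lemma 1, $g-\lambda f$ is strictly convex in $r$ for each constant $\lambda>0$.

Let arc 1 be the part of the cycle in $u\le0$, and arc 2 the part in $u\ge0$. In the $(z,v)$-plane, arc $i$ consists of an upper and a lower graph $v_i$ over $[0,Z_i]$, where $Z_i=F(u_i)$. Let $\lambda_i(z)$ be the value of $g/f$ on arc $i$. We always compare upper graph with upper graph, and lower with lower.

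The two arcs have the same endpoints on $z=0$. They enclose equal areas, because $\oint fv^2dt=0$. So *neither arc lies strictly inside the other*.

*Case $g(0)\ge0$.* Since $g$ is convex in $r$ and $g(u_1)<0$, we have $\lambda_2>0$. Fix $z$. The strictly convex function $g-\lambda_2(z)f$ is nonnegative at $u=0$ and vanishes at a positive $u$. So it is positive for $u<0$, which gives $\lambda_1(z)<\lambda_2(z)$. By (13), arc 2 lies strictly inside arc 1. This case is therefore impossible.

*Case $g(0)<0$.* By convexity $\lambda_1>0$, while $\lambda_2<0$ near $z=0$. If $\lambda_1>\lambda_2$ throughout $(0,\min Z_i)$, then (13) puts arc 1 strictly inside arc 2. So there is a first $z_*<\min Z_i$ at which $\lambda_1=\lambda_2=:\lambda_*>0$. By (13),
$$|v_2|>|v_1|\quad\text{on }(0,z_*].$$
The strictly convex function $g-\lambda_*f$ vanishes at the two preimages of $z_*$, so it is positive beyond them. That is,
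$$\lambda_1<\lambda_*<\lambda_2\quad\text{for }z>z_*.\tag{14}$$

If $Z_1\le Z_2$, integrate (13) backwards from $Z_1$. This gives $|v_2|>|v_1|$ on $[z_*,Z_1)$ as well, which is impossible. So $d=Z_1-Z_2>0$.

The functions $v_2(z)$ and $v_1(z+d)$ both vanish at $z=Z_2$. By (13) and (14), $|v_2(z)|>|v_1(z+d)|$ on $[z_*,Z_2)$. Hence, for both the upper and the lower graphs,
$$\int_0^{Z_2}\frac{dz}{|v_2|}<\int_0^{z_*}\frac{dz}{|v_1|}+\int_{z_*+d}^{Z_1}\frac{dz}{|v_1|}<\int_0^{Z_1}\frac{dz}{|v_1|}.$$
Adding the two inequalities gives $I<0$. ∎

## 5. Large cycles and the proof of Theorem 1

Assume the parameters are critical. In side coordinates, let $e=0$ if $g(0)\ge0$. Otherwise let $e$ be the unique positive zero of $g$. If a large cycle exists, then $e\le C\delta$ by (9) and (10).

A large cycle extends beyond $e$ on both sides, and so surrounds all equilibria. In particular, large cycles are nested.

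**Proposition 7.** If the large cycle $\Gamma_1$ lies inside the large cycle $\Gamma_2$, then $I(\Gamma_1)<I(\Gamma_2)$. A large cycle with $I=0$ has $P''<0$, where the coordinate on the section increases outwards.

*Proof.* On each side, let $e'\le0$ be the point of the closed strip with $F(e')=F(e)$. Since $F(e)=O(\delta)$, the intervals $[e',e]$ of the two sides are disjoint, by Lemma 2(c). Cut a large cycle into passages over the central interval between them, passages over the intervals $[e',e]$, and two caps in $u\ge e$.

On each piece, $\int f\,dt$ is a smooth function of the entry speed $s$. We show that its derivative is nonnegative, and positive on the central passages.

*Central passages.* On a graph $v(u)$ we have $v_u=-f-g/v$. So $\chi=\partial|v|/\partial s$ is positive, and
$$\chi_u=\frac{g}{v^2}\,\chi,\qquad \partial_s\int f\,dt=-\int\frac{f\chi}{v^2}\,|du|.\tag{15}$$
On the central interval $f<0$, so the derivative is positive.

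*Passages over $[e',e]$.* Assume $e>0$, since otherwise there is nothing to prove. On this interval, (4) gives
$$g(u)=\mu\big(F(u)-F(e)\big)-\int_u^e\kappa\,du\le0.$$
So $\chi$ is nonincreasing in $u$.

Take $u'<0<u''$ in the interval with $F(u')=F(u'')=z$. Then $v(u'')-v(u')=-\int_{u'}^{u''}(g/v)\,du$, so $|v(u'')|\ge|v(u')|$. By (15),
$$\partial_s\int f\,dt=\int_0^{F(e)}\Big[\frac\chi{v^2}(u')-\frac\chi{v^2}(u'')\Big]dz\ge0.$$

*Caps.* Put $z=F(u)-F(e)$. We first show that $zf/g$ increases on $u>e$. With $E=g-zg_u/f$, we have
$$\Big(\frac{zf}g\Big)_u=\frac{f^2}{g^2}\,E+\frac{zf_u}g,\qquad E_u=-z\Big(\frac\kappa f\Big)_u,\qquad E(e+)=g(e)\ge0.$$
On $J$, the claim follows from Lemma 1.

Take a fixed $\xi$-interval of length one that lies at distance at least one to the right of $Ae/\delta$. By Lemma 2(d), on this interval $z\ge c\delta$, and $\kappa/f$ drops by at least $c$. Hence $E\ge c\delta$ at $r=r_0$. For $r\ge r_0$, both $E_u$ and $f_u$ are $o(\delta)$ by Lemma 2(b), while $f,g\asymp1$. So the claim holds there too.

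Thus $\lambda(z)/z$ is decreasing. Let $v_1,v_2$ be two caps whose maximal values of $z$ are $Z_1$ and $jZ_1$, with $j>1$. The rescaled cap $\tilde v(z)=v_2(jz)/j$ has coefficient $\lambda(jz)/j\le\lambda(z)$. Integrating (13) backwards from $Z_1$ gives $|\tilde v|\le|v_1|$. Therefore
$$\int\frac{dz}{|v_2|}=\int\frac{dz}{|\tilde v|}\ge\int\frac{dz}{|v_1|},$$
which is the required monotonicity.

An orbit that enters a piece between $\Gamma_1$ and $\Gamma_2$ traverses that piece, because the annulus contains no equilibrium. Integrating in $s$ on each piece gives $I(\Gamma_1)<I(\Gamma_2)$.

Finally, on a vertical section the return map satisfies $P'(s)=\big(s/P(s)\big)e^{-I(s)}$, where $I(s)=\int f\,dt$ over one turn. At a fixed point with $I=0$, this gives $P''=-I'(s)<0$. ∎

### Proof of Theorem 1(a)

Let $\Gamma$ be principal. It is large by Proposition 6. By Proposition 7 it is attracting or double, and in either case it attracts from outside.

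Suppose a cycle $\Gamma'$ surrounds $\Gamma$. By Proposition 7, all cycles outside $\Gamma$ are attracting. The annulus between $\Gamma$ and $\Gamma'$ has no equilibria, and both of its boundary cycles attract from within it. By Poincaré–Bendixson, the backward orbit of a point just outside $\Gamma$ tends to a cycle in the open annulus. That cycle is not attracting, a contradiction.

So no cycle surrounds $\Gamma$. Every cycle encloses an equilibrium, so all other cycles lie inside $\Gamma$. In particular, $\Gamma$ is the only principal cycle.

Since $I\ge0$, Lemma 4 gives
$$\oint_\Gamma|f|\,dt\le C\log(1/\varepsilon).\tag{16}$$
Consider the passage of $\Gamma$ through the strip from side $\pm$. By (11), the entry speed is less than $K\omega$ for large $K$. Let $z_1$ be the value of $F$ at which $V$ first reaches $K\omega$, or the final value of $F$ if this never happens. Then $z_1/(K\omega)\le C\log(1/\varepsilon)$ by (16), so $z_1=o(1)$.

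By Lemma 5, $V-F=o(1)$ during the whole passage. Since $h_u=f-\mu-a$ in the original coordinates, we have $\pm(y-h(x_\pm))=F-V+O(\omega)$. So the passage stays $o(1)$-close to $p_\pm$.

Thus each outer arc starts near $p_\mp$ and ends near $p_\pm$. By (12) with $s=\Delta$, it follows that $\Gamma\to\Gamma_0$ uniformly. ∎

### Proof of Theorem 1(b)

We first show that *a compact invariant set of positive area contains a principal cycle or an equilibrium with $f\ge0$.*

The flow preserves the area of the set and has divergence $-f$ in the $(u,v)$-plane. So for each $T$, some orbit in the set has $\int_0^Tf\,dt\ge0$. A weak limit of the time averages along these orbits is an invariant probability measure $\nu$ with $\int f\,d\nu\ge0$. By Poincaré recurrence and Poincaré–Bendixson, $\nu$-almost every point is an equilibrium or is periodic. By Birkhoff's theorem, $f$ has nonnegative time average at one such point. This proves the claim.

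Now take $n$ repelling cycles. For each of them, consider the closed region inside it and outside those of the others that it encloses. By part (a), this region contains no principal cycle. So it contains an equilibrium with $f\ge0$. The $n$ equilibria so obtained are distinct.

If all $n$ cycles have range in $J_+$ or $J_-$, these equilibria are hyperbolic sinks. Indeed, the proof of Proposition 6 gives $g(0)<0$ for such a cycle. The convex function $g$ then has just one zero in the range, and $f>0$, $g_u>0$ there.

Otherwise the parameters are critical. Then side $\pm$ has an equilibrium with $f\ge0$ exactly when $\theta_\pm\ge0$. It is unique, and it is a hyperbolic sink when $\theta_\pm>0$. If some $\theta_\pm$ vanishes, we perturb the parameters to make it negative:

- If only one vanishes, change $\eta$.
- If both vanish, then $\mu>0$. Decrease $\mu$ and use (7) to choose $\eta\in(H_-,H_+)$.

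The $n$ cycles persist, and the number of hyperbolic sinks is unchanged. So $n$ is at most that number.

By Lemma 1, $g_u$ changes sign at most once in each outer region, and then from negative to positive. Each side therefore has at most one hyperbolic sink. ∎

Sharpness is proved at the end of §6.

## 6. Proof of Theorem 2

Fix a side, and write $k=k_\gamma$ and $\tau=(1+A)/\sqrt A\ge2$.

### 6.1 Positivity of $\Theta$

We have $k(0)=0$, $k'>0$ and $k''<0$. So $B(\xi)=\xi/(\tau k(\xi))$ is smooth and positive, with $B'>0$. The function $U=(B+B(0))/2$ is admissible, and
$$\xi+UU'-\tau kU=\tfrac12\tau k\,\big(B-B(0)\big)+UU'>0.$$
This expression tends to $+\infty$ at both ends of $I_\gamma$. Its infimum is therefore positive, and $\Theta>0$.

### 6.2 The limit equation

Consider a sequence of critical parameters with $\varepsilon_n\to0$. Take orbits starting at $(R_n,0)$, with $R_n/\delta\to\infty$. As a function of $\xi$, the scaled speed $W_n=\sqrt A\,V/\delta$ satisfies
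$$W_n'=\frac f{\sqrt A}-\frac{g/\delta}{W_n}.\tag{17}$$

Suppose $\theta_n\to\theta\in\mathbb R$. By (11), $V\le C(u+\delta)$, so the orbit needs more than one unit of time to reach any fixed $\xi$. Both bounds in (11) then apply at each fixed large $\xi$. Note that $\min(\sqrt A,1/\sqrt A)\le1$.

By Lemma 2(d), a subsequence of $W_n$ converges to a solution of
$$W'=\tau k-\frac{\xi-\theta}W,\qquad 0<W\le\xi+C\quad\text{for large }\xi.\tag{18}$$
The convergence is locally uniform on the maximal interval $(\xi_1,\infty)\subset I_\gamma$ on which $W$ is positive.

### 6.3 Proof of (a)

Suppose (a) fails along a sequence of principal cycles. By (9), we may assume $\theta_n\to\theta>\Theta>0$. By Theorem 1(a), §6.2 applies to the turning points of these cycles.

The cycles are large, so for large $n$ the function $Q_n=W_n^2/2$ is defined on any given compact subinterval of $I_\gamma$. By (17), a subsequence converges to a $C^1$ function $Q\ge0$ on $I_\gamma$ with
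$$Q'=\tau k\sqrt{2Q}-(\xi-\theta).$$
At a zero of $Q$ we must have $Q'=0$, so $\xi=\theta$. But $Q'>0$ on $(0,\theta)$, so $Q(\theta)>0$.

Thus $W=\sqrt{2Q}$ is admissible, and $\xi+WW'-\tau kW\equiv\theta$. This gives $\Theta\ge\theta$, a contradiction. ∎

### 6.4 Escape through the strip

**Lemma 8.** Fix $\theta_0<\Theta$. There is $R_0$ such that the following holds for small $\varepsilon$ and critical parameters with $\theta\le\theta_0$. Every orbit starting at $(R,0)$ with $R\ge R_0\delta$ moves monotonically through the whole strip, and leaves it with speed greater than $c_1$.

*Proof.* It suffices to prove the conclusion along a subsequence of any sequence as in §6.2 with $\theta_n\le\theta_0$. We may assume $\theta_n\to\theta\in[-\infty,\theta_0]$.

*Step 1. For every $K$ and every $\xi_0\in I_\gamma$, there is $\xi_2\le\xi_0$ such that, for large $n$, the orbit reaches $\xi_2$ with $V\ge K\delta$.*

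If $\theta=-\infty$, then $g/\delta\to+\infty$ locally uniformly. Equation (17) then forces $W_n\to\infty$ at each fixed $\xi$.

Let $\theta$ be finite, and let $W$ be as in (18). Choose $\theta'>\max(\theta_0,0)$ and an admissible $U$ with $\xi+UU'-\tau kU\ge\theta'$. Then $D=U-W$ satisfies
$$D'>\frac{\xi-\theta'}{UW}\,D\qquad\text{on }(\xi_1,\infty).\tag{19}$$

Suppose $D\ge0$ at some point. Then $D>0$ to the right of that point. Since $U,W\le\xi+C$, we get $D'/D\ge1/\xi-C/\xi^2$ for large $\xi$, so $D\ge c\xi$. This improves the bound on $W$ to $(1-c)\xi+C$. Then (19) gives $D'/D\ge(1+c')/\xi$ for large $\xi$ and some $c'>0$. So $D$ grows superlinearly, which contradicts $D\le U$.

Hence $W>U$ on $(\xi_1,\infty)$. It follows that $W$ is positive on all of $I_\gamma$. By (19), $D'>0$ for $\xi\le0$, so $W\ge|D(0)|>0$ there. Integrating (18) gives
$$W(\xi)\ge\tau\int_\xi^0|k|-C(1+\xi^2).$$
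The right side tends to $+\infty$ at the left end of $I_\gamma$. This proves Step 1.

*Step 2.* Fix $\xi_0<0$ in $I_\gamma$. On $J\cap\{\xi\le\xi_0\}$, concavity and Lemma 2(a) give $|f|\ge c|u|/\delta$. By (4), $-g\le\theta_0\delta+C|u|\le C|u|$ there. So $-g\le\frac12K\delta|f|$ for some constant $K$.

Apply Step 1 with this $K$. From $\xi_2$ onwards, as long as $V\ge K\delta$,
$$\frac{dV}{dF}=1+\frac g{|f|V}\ge\frac12.$$
So $V\ge K\delta$ persists, and the orbit reaches $r=Z\varepsilon$ with $V\ge2c_1-o(1)$. Lemma 5 finishes the proof. ∎

### 6.5 Proof of (b)

Fix $\theta_0^\pm<\Theta_\pm$ and assume $\theta_\pm\le\theta_0^\pm$. The parameters are then critical.

*The attracting cycle.* In the coordinates (3), let $\Sigma=\{x=x_+,\ v\ge c_1\}\cap\mathcal B$. This is a nonempty compact segment, since $c_1<\Delta$.

By (12), an orbit from $\Sigma$ turns at distance at least $c$ from the strip. By Lemma 8, it then crosses the strip and leaves with speed greater than $c_1$. The same happens on the other side. So the return map $P$ sends $\Sigma$ into itself, and $P(c_1)>c_1$.

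At the smallest fixed point, $P'\le1$. Since $P(s)>s$ below this point, we cannot have both $P'=1$ and $P''<0$. By Proposition 7, this large cycle is attracting.

Apply this at $\mu=0$, with one of $\theta_\pm$ equal to any number in $(0,\Theta_\pm)$. The other one is then negative. Inequality (9) gives $\Theta_\pm\le1+a_\pm$. We may therefore take $\theta_0^\pm=\Theta_\pm-\rho$.

*The repelling cycles.* Suppose $\theta>0$ on one side, so that $(e,0)$ is a sink. Consider the orbit through $(R_0\delta,0)$.

Backwards in time, it reaches $u=e$ with $0<v=O(\delta)$, since $|d(v^2/2)/du|\le C(v+\delta)$ on the way. Let $w_1=O(\delta)$ be the value of $w=v+F(u)$ at that point. Define $u_1<0$ by $F(u_1)=w_1$. By Lemma 2(d), $[u_1,R_0\delta]$ corresponds to a subset of a fixed compact subinterval of $I_\gamma$. Hence $g_u>0$ on it.

Forwards in time, the orbit crosses $u=u_1$ with $v<0$, by Lemma 8. Close this orbit segment by the vertical segment up to $(u_1,0)$ and by the curve $w=w_1$, $u_1\le u\le e$.

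On the vertical segment $\dot u\le0$, and on the curve $\dot w=-g\ge0$. So the enclosed region is negatively invariant. Its only equilibrium is the sink. By Poincaré–Bendixson it contains a cycle, which is one-sided and hence repelling.

Theorem 1(a) and (b) exclude further cycles. ∎

**Sharpness in Theorem 1.** By (7), $H_+-H_-$ changes sign at a small positive value of $\mu$. Just beyond this value, choose $\eta\in(H_+,H_-)$. Both $\theta_\pm$ are then positive and as small as we like. Theorem 2(b) gives exactly three cycles. ∎

## 7. Proof of Theorem 3

Fix a small $\varepsilon$. Let $\mathcal O$ and $\mathcal F$ be the sets of parameters $(\eta,\mu)$ with an attracting cycle and with a double cycle, respectively. Then $\mathcal O$ is open and disjoint from $\mathcal F$. Both sets lie within $o(1)$ of $(1,0)$. We use the original coordinates (3).

**Lemma 9.** The set $\mathcal O\cup\mathcal F$ is compact, and the principal cycle varies continuously on it.

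*Proof.* Take a convergent sequence of parameters in this set. Let $\Lambda$ be a Hausdorff limit of their principal cycles. It is a compact invariant set of the limit system.

By (16), $\Lambda$ contains no equilibrium with $f\ne0$. An equilibrium with $f=0$ has nonzero imaginary eigenvalues, by (10). Orbits passing near it have turning points near it, whereas principal cycles turn only at distance at least $c$ from the strip. So $\Lambda$ contains no equilibrium at all.

By Poincaré–Bendixson, $\Lambda$ contains a cycle. The approximating cycles are fixed points of its perturbed return map. They therefore converge to it, together with their multipliers. So it is the unique principal cycle of the limit system. ∎

Changing the parameters adds $d\eta-y\,d\mu$ to $\dot v$. By the standard variational formula for the return map, at a double cycle
$$dP=C_0\oint\sigma v\,(d\eta-y\,d\mu)\,dt,\qquad \sigma(t)=\exp\int_0^tf\,dt,\qquad C_0>0.\tag{20}$$
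The weight $\sigma$ is periodic, because $I=0$.

**Lemma 10.** At a double cycle, $(y_*\partial_\eta+\partial_\mu)P<0$. If $\mu=0$, then $\partial_\eta P<0$ when $\eta>x_+$, and $\partial_\eta P>0$ when $\eta<x_-$.

*Proof.* Start the outer arc on side $\pm$ at $t=0$, and let $\sigma_0$ be the weight there. On bounded time intervals, as $\varepsilon\to0$, the arc converges to (12) with $s=\Delta$. Also $\sigma/\sigma_0\to e^{(1+a_\pm)t}$.

For large $t$, the limit solution satisfies
$$\mp v\ge ce^{-\min(1,a_\pm)t},\qquad \pm(y_*-y)\ge\Delta/4.$$
So, given any $N$, we can fix a large $T$ such that for small $\varepsilon$
$$\int_0^T\sigma v\,(y_*-y)\,dt<0,\qquad \mp\int_0^T\sigma v\,dt\ge N\sigma_0.\tag{21}$$
On the rest of this arc, and on the following passage through the strip, $\mp v>0$ and $y$ is close to $1/a_\pm$. There $v(y_*-y)<0$. Summing over both sides in (20) proves the first claim.

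Now let $\mu=0$ and $\eta>x_+$. Let $\sigma_0$ be the weight at the start of the right outer arc. By (21), it suffices to show that $\int\sigma v\,dt\le C\sigma_0$ along the upper graph, from the leftmost point to $x=x_+$.

On that segment $g=x-\eta<0$, so $\frac d{dt}(\sigma v)=\sigma|g|>0$. Hence $\sigma v\le C\sigma_0$ there.

In the left outer region, $|g|\ge\omega\ge c\delta_-$, so (11) gives $v\le C|g|$. Thus $\sigma v\le C\frac d{dt}(\sigma v)$, and this part contributes at most $C\sigma_0$.

By (11), the cycle enters the strip with $v\ge c\omega$. In the strip $\dot v>0$, so the passage takes time at most $C$. It also contributes at most $C\sigma_0$.

Choosing $N$ large gives $\partial_\eta P<0$. The case $\eta<x_-$ is symmetric. ∎

Since $P''<0$, each double cycle is a nondegenerate fold. By the implicit function theorem and Lemma 9, $\mathcal F$ is locally a smooth curve. It has $\mathcal O$ on one side and no principal cycle on the other. Crossing it in a direction in which $P$ decreases leads out of $\mathcal O$.

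By Lemma 9, a path can enter or leave $\mathcal O$ only through $\mathcal F$. Consider a ray along which $P$ decreases at every point of $\mathcal F$. Such a ray meets $\mathcal F$ at most once, and it cannot enter $\mathcal O\cup\mathcal F$ from outside.

On $\mu=0$, the interval $[H_-,H_+]=[x_-,x_+]$ lies in $\mathcal O$, by Theorem 2(b). Apply the preceding observation and Lemma 10 to the two rays that leave this interval. This gives $\eta_\pm$ with
$$\mathcal O\cap\{\mu=0\}=(\eta_-,\eta_+),\qquad \mathcal F\cap\{\mu=0\}=\{\eta_-,\eta_+\}.$$
Next apply it to the rays $\mu\mapsto(s+y_*\mu,\mu)$. This gives $\mu^*(s)$, which is smooth by the implicit function theorem. Part (a) follows.

For (b), when $\mu=0$ there is exactly one equilibrium. It is a hyperbolic sink precisely when $\eta\notin[H_-,H_+]$. We use Poincaré–Bendixson in the last three of the following cases.

- If $\eta\in[H_-,H_+]$, Theorem 1(b) excludes repelling cycles.
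- If $\eta\in(\eta_-,H_-)\cup(H_+,\eta_+)$, a cycle separates the sink from the attracting cycle. By Theorem 1, it is repelling and unique.
- If $\eta=\eta_\pm$, the double cycle repels from inside. A repelling cycle within it would force a second principal cycle between the two, so there is none.
- For the remaining $\eta$, a repelling cycle would force a principal cycle outside it, in the positively invariant set $\mathcal B$. So there is no cycle. ∎
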